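\documentclass[11pt,a4paper]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{prob}{Problem}
\newtheorem*{ans}{Answer}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{[\![ #1]\!]}

\title{The clone lattice on a countable set has non-inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every permutation of a set $X$ induces, by conjugation, an automorphism of the lattice of clones on $X$. We show that for countably infinite $X$ these are not the only automorphisms. The lattice has $2^{2^{\aleph_0}}$ automorphisms which fix all locally closed clones, and one of them sends a finitely generated clone to a clone which is not conjugate to it.
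\end{abstract}

\maketitle

\section{Clones and conjugation}

Write $\O$ for the set of all operations of finite positive arity on a set $X$. A \emph{clone} is a subset of $\O$ which is closed under composition and includes the projections, and $\gen{F}$ denotes the clone generated by $F\subseteq\O$. Under inclusion the clones form an algebraic lattice $\Cl(X)$, whose compact elements are the finitely generated clones. A clone is \emph{locally closed} iff it contains each operation which agrees on every finite set with one of its members. For general background on $\Cl(X)$ with $X$ infinite we refer to \cite{GP08}.

A permutation $\gamma$ of $X$ acts on $\O$ by conjugation,
$$g^\gamma(x_1,\ldots,x_d)=\gamma g(\gamma^{-1}x_1,\ldots,\gamma^{-1}x_d),$$
and thereby on $\Cl(X)$. The lattice automorphisms obtained in this way are called \emph{inner}. The clones fixed by all of them have been studied both on finite sets \cite{Ngu93} and on infinite ones \cite{Pin06}.

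Mal'cev \cite{Mal66} proved that conjugations are the only automorphisms of $\O$, viewed as an algebra with composition and the manipulations of variables. An automorphism of $\Cl(X)$, however, is only required to respect inclusion. For lattices of equational theories, this weaker requirement can lead to either outcome. Je\v{z}ek \cite{Jez82} showed that the lattice of all theories of a given signature has only the evident syntactic automorphisms, while Kisielewicz \cite{Kis04} found non-trivial automorphisms of the lattice of theories of commutative semigroups.

\section{The problem and its solution}

We consider the corresponding question for clones, to which we know of no published answer on any infinite set.

\begin{prob}
Let $X$ be infinite. Is every automorphism of $\Cl(X)$ inner?
\end{prob}

For countable $X$ we obtain the following.

\begin{ans}
No.
\end{ans}

In fact, the position of a clone in the lattice does not determine it up to conjugacy, and the number of automorphisms is as large as it can be.

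\begin{thm}\label{thm.main}
Let $X$ be countably infinite.
\begin{enumerate}
\item Some automorphism of $\Cl(X)$ maps a clone generated by a single operation to a clone which is not conjugate to it.
\item $\Cl(X)$ has exactly $2^{2^{\aleph_0}}$ automorphisms. Among them is an elementary abelian $2$-group of this cardinality whose elements fix every locally closed clone, and in which only the identity is inner.
\end{enumerate}
\end{thm}

The proof is self-contained, but two of its devices have precedents. Operations which return a prescribed value when their auxiliary arguments carry the correct values were used to establish covering relations between clones in \cite{GS02} and \cite{GP10}. The coding of countably many operations into one by iterating its diagonal can be found in \cite{Gol10}. We use countability to list all finite partial operations on $X$, and we make no claim about other cardinalities.

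\section{The proof}

We shall construct two $4$-ary operations $f_+$ and $f_-$ which differ at exactly one tuple. For $\eps\in\{+,-\}$, let $\M_\eps$ be the set of all operations
$$(x_1,\ldots,x_k)\mapsto f_\eps(x_{i_1},x_{i_2},x_{i_3},x_{i_4})$$
with $i_1,\ldots,i_4$ pairwise distinct, and put $\M=\M_+\cup\M_-$. Our automorphism will exchange $\M_+$ with $\M_-$ and leave all other operations in place.

There are three parts to the argument. In the first, we show that a clone containing only one of $f_+,f_-$ lies inside a certain clone $\N$ (Lemma~\ref{lem.trigger}). In the second, we show that within $\N$, the members of $\M$ have only trivial factorizations (Lemma~\ref{lem.factor}). In the third, we deduce that the exchange maps clones to clones (Lemma~\ref{lem.swap}).

We begin by choosing a convenient base set and defining $f_\pm$.

\begin{defn}
The \emph{atoms} are the distinct symbols
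$$p_1,p_2,p_3,p_4,\qquad a_+,a_-,a_0,\qquad o_j\ (j\geq1),\qquad \zeta_{n,i}\ (n,i\geq0),\qquad \kappa.$$
Let $X^*$ be the set of \emph{trees}, that is, of expressions built from atoms by forming formal quadruples $\tr{\alpha_1,\alpha_2,\alpha_3,\alpha_4}$. Our base set $X$ consists of the trees in which $\kappa$ does not occur.

Put $\bar p=(p_1,\ldots,p_4)$, $P=\{p_1,\ldots,p_4\}$ and $\Delta=\{a_+,a_-,a_0\}$. Let $Z$ be the set of all $\zeta_{n,i}$. A \emph{key} is an element of $Z\cup\{\kappa\}$. Let $O_n$ be the set of trees containing no $\zeta_{n',i}$ with $n'\geq n$.

Define $r(\alpha)=a_0$ for $\alpha\in\Delta$, and $r(\alpha)=\alpha$ for all other trees. The \emph{stem} of an atom $\alpha$ is $(\alpha,0)$. If $\alpha_1$ has stem $(\alpha,d)$, then $\tr{\alpha_1,\ldots,\alpha_4}$ has stem $(\alpha,d+1)$.
\end{defn}

\begin{defn}
Fix a tree $\xi$. The only \emph{list over $\xi$} of length $0$ is $\xi$. If $\lambda$ is a list over $\xi$ with \emph{entries} $z_1,\ldots,z_m$, then $\tr{\xi,\xi,z_{m+1},\lambda}$ is a list over $\xi$ with entries $z_1,\ldots,z_{m+1}$. If $\lambda$ has length $m\geq1$, then $\tr{\xi,\lambda,\sigma,\xi}$ is a \emph{code over $\xi$}, with \emph{index} $m$, the same entries as $\lambda$, and \emph{payload} $\sigma$.

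Starting from any tree, pass to the payload for as long as the current tree is a code over $\xi$. This process ends in the \emph{core} of the tree over $\xi$. The last code met, if any, is its \emph{innermost code}.
\end{defn}

Given $\xi$, these data are uniquely determined, and no list over $\xi$ is a code over $\xi$. We put $\sgn m=+$ for even $m$ and $\sgn m=-$ for odd $m$. We call $m$ a \emph{test index for $n$} iff $m\in\{4n+2,4n+3\}$. All other $m\geq 1$ are \emph{key indices}.

Enumerate all non-empty finite partial operations on $X$, with repetitions, as $\tau_0,\tau_1,\ldots$ in such a way that the arguments and values of $\tau_n$ lie in $O_n$. Say that $\tau_n$ has arity $d_n$ and maps $\bar\eta_{n,i}$ to $c_{n,i}$, for $i<k_n$. For these $i$, define
$$\bar b_{n,i}=(\zeta,\zeta',\zeta',\zeta'),\qquad\text{where }\zeta=\zeta_{n,i}\text{ and }\zeta'=\tr{\zeta,\zeta,\zeta,\zeta}.$$
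The tuples $\bar b_{n,i}$ and $\bar p$ will be called \emph{special}. If $\bar\alpha$ is special, then $\alpha_1\neq\alpha_2$, $\alpha_1\neq\alpha_4$, and $\alpha_4$ is not a code over $\alpha_1$.

The next definition refers to a set of \emph{active} numbers, which we specify afterwards.

\begin{defn}
We define $f(\bar\alpha)$ for $\bar\alpha\in(X^*)^4$ by recursion on the size of $\alpha_4$. If $\alpha_1\notin Z$, first replace each $\alpha_j$ by $r(\alpha_j)$. Then use the first of the following rules which applies.
\begin{itemize}
\item[(F1)] If $\alpha_1=\zeta_{n,i}$ with $i<k_n$, and $\alpha_2$ has stem $(\alpha_1,l+1)$ with $1\leq l\leq d_n$, then the value is the $l$-th component of $\bar\eta_{n,i}$.
\item[(F2)] If $\bar\alpha=\bar p$, then the value is $a_+$.
\item[(F3)] Suppose $\alpha_4$ is a code over $\alpha_1$ with entries $z_1,\ldots,z_m$ and payload $\sigma$. Put $\bar\beta=(\alpha_1,\alpha_2,\alpha_3,\sigma)$.
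\begin{itemize}
\item[(a)] If $\bar\beta=\bar p$, then the value is $a_{\sgn m}$, except that it is $a_0$ when $m$ is a key index and no $z_j$ is a key.
\item[(b)] If $\bar\beta=\bar b_{n,i}$, $m$ is a test index for $n$, and either $n$ is inactive or $z_1\neq c_{n,i}$, then the value is $\tr{\bar\alpha}$.
\item[(c)] Otherwise the value is $f(\bar\beta)$.
\end{itemize}
\item[(F4)] The value is $\tr{\bar\alpha}$.
\end{itemize}
\end{defn}

A \emph{polynomial} is a term built from variables and the constant $\kappa$ by means of $f$. We write $t\equiv u$ iff the polynomials $t,u$ induce the same function on $X^*$.

Declare $n$ to be \emph{active} iff there is no polynomial $t$ with $t(\bar\eta_{n,i})=c_{n,i}$ for all $i<k_n$. This is a legitimate recursion on $n$, since $O_n$ is closed under $f$, and $f$ restricted to $O_n$ depends only on which numbers below $n$ are active.

The set $X$ is closed under $f$ as well. Let $f_+$ be the restriction of $f$ to $X$, and obtain $f_-$ from $f_+$ by changing the value at $\bar p$ to $a_-$. The following can be read off from the rules.

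\begin{fact}\label{fact.basic}
Suppose that \textup{(F1)} does not apply to $\bar\alpha$.
\begin{enumerate}
\item If $(\alpha_1,\alpha_2,\alpha_3)=(p_1,p_2,p_3)$ and the core of $\alpha_4$ over $p_1$ is $p_4$, then $f(\bar\alpha)\in\Delta$. This value is given by \textup{(F2)}, or by \textup{(F3a)} applied to the innermost code.
\item In all other cases $f(\bar\alpha)$ is a quadruple with first component $r(\alpha_1)$.
\end{enumerate}
Moreover, $f(\bar\alpha)=f(r\bar\alpha)$ whenever $\alpha_1\notin Z$.
\end{fact}

\bigskip\subsection*{Part 1: Gates, and the clones which open them}

Define terms $L_0=x$ and $L_j=f(x,x,z_j,L_{j-1})$, and then
\begin{align*}
C_m(x,\bar z,s)&=f(x,L_m,s,x), & e(x)&=f(x,x,x,x),\\
H_m(x,w,y,s,\bar z)&=f(x,w,y,C_m(x,\bar z,s)), & \pi_l(x)&=f(x,e^{l+1}(x),x,x),
\end{align*}
where $\bar z=(z_1,\ldots,z_m)$. We call the $H_m$ \emph{gates}.

\begin{lem}\label{lem.gate}
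The value of $C_m(\xi,\bar z,\sigma)$ is always a code over $r(\xi)$ of index $m$. We have $H_m(\bar\alpha,\bar z)=f(\bar\alpha)$, with the following possible exceptions.
\begin{enumerate}
\item $H_m(\bar p,\bar z)=a_0$ if $m$ is a key index and no $z_j$ is a key. Otherwise $H_m(\bar p,\bar z)=a_{\sgn m}$.
\item If $m$ is a test index for $n$, then $H_m(\bar b_{n,i},\bar z)=f(\bar b_{n,i})$ iff $n$ is active and $z_1=c_{n,i}$.
\end{enumerate}
For $l\leq d_n$ and $i<k_n$, $\pi_l(\zeta_{n,i})$ is the $l$-th component of $\bar\eta_{n,i}$. The terms $H_m$ and $\pi_l$ define the same operations on $X$ whether $f$ is read as $f_+$ or as $f_-$.
\end{lem}
\begin{proof}
Every occurrence of $f$ in $L_j$, $C_m$ and $e$ is evaluated by (F4). Hence $C_m(\xi,\bar z,\sigma)$ is the code with entries $\bar z$ and payload $\sigma$ if $\xi\in Z$, and the code with their $r$-images otherwise. The values of $H_m$ now follow from (F3), because (F1) depends only on the first two arguments and does not apply to special tuples. The value of $\pi_l$ is given by (F1). Finally, none of these terms ever calls $f$ at $\bar p$.
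\end{proof}

\begin{defn}
Let $\N$ be the set of all operations on $X$ which agree on each finite set with some polynomial.
\end{defn}

Clearly $\N$ is a clone containing $f_+$. It also contains $f_-$, which is given by the polynomial $H_1(\bar x,\kappa)$.

\begin{lem}\label{lem.trigger}
If $g\in\O\setminus\N$, then each of $\gen{f_+,g}$ and $\gen{f_-,g}$ contains both $f_+$ and $f_-$.
\end{lem}
\begin{proof}
Some restriction $\tau_n$ of $g$ agrees with no polynomial, so that $n$ is active. The operation $z(x)=g(\pi_1(x),\ldots,\pi_{d_n}(x))$ satisfies $z(\zeta_{n,i})=c_{n,i}$ for all $i<k_n$. By Lemma~\ref{lem.gate},
$$H_m(x_1,\ldots,x_4,z(x_1),\ldots,z(x_1))=f_{\sgn m}(x_1,\ldots,x_4)$$
for both test indices $m$ for $n$.
\end{proof}

In contrast, no polynomial can supply the values which such a gate asks for.

\begin{lem}\label{lem.sound}
Let $m$ be a test index for $n$, and let $z_1,\ldots,z_m$ be polynomials in $\bar x=(x_1,\ldots,x_4)$. Then $H_m(\bar x,\bar z(\bar x))$ differs from $f(\bar x)$ at one of the tuples $\bar b_{n,i}$.
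\end{lem}
\begin{proof}
Suppose not. By Lemma~\ref{lem.gate}, $n$ is active, and the unary polynomial $z(x)=z_1(x,e(x),e(x),e(x))$ satisfies $z(\zeta_{n,i})=c_{n,i}$ for all $i<k_n$. We shall turn $z$ into a polynomial which agrees with $\tau_n$, contradicting the fact that $n$ is active.

Classify the unary polynomials recursively as follows. The variable $x$ is \emph{pure of depth $0$}. The polynomial $f(u_1,\ldots,u_4)$ is an \emph{$l$-decoder} iff $u_1=x$ and $u_2$ is pure of depth $l+1$, where $1\leq l\leq d_n$. It is \emph{pure of depth $d+1$} iff it is not a decoder and $u_1$ is pure of depth $d$. For a unary polynomial $u$, let $u^*$ arise by replacing each maximal $l$-decoder subterm with a new variable $y_l$, and all remaining occurrences of $x$ with $\kappa$.

Now fix $i<k_n$ and put $\zeta=\zeta_{n,i}$. We work with the trees whose atoms lie in $O_n\cup\{\zeta\}$; they are closed under $f$. Call a tree \emph{old} iff it lies in $O_n\cap X$. All values produced by (F1) are then old. An induction using Fact~\ref{fact.basic} shows that $u(\zeta)$ has stem $(\zeta,d)$ iff $u$ is pure of depth $d$. Thus, in the evaluation of $u(\zeta)$, rule (F1) is applied with first argument $\zeta$ exactly at the decoders.

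Call a tree \emph{headed} iff it is $\zeta$, or $\kappa$, or a quadruple whose first component is not old. Let $\sim$ be the least relation such that $\alpha\sim\beta$ in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha=\beta$ is old;
\item[(ii)] $\alpha,\beta$ are headed, and their stems agree once $\zeta$ is replaced by $\kappa$;
\item[(iii)] $\alpha,\beta$ are quadruples with the same old first component, and their other components are related by $\sim$.
\end{itemize}
If $\alpha\sim\beta$, then their stems agree in the sense of (ii), $r\alpha\sim r\beta$, and $\alpha$ is a key iff $\beta$ is. If one of them is old, they are equal. If one is a list or a code over an old tree, then so is the other, with the same length or index and with related entries and payload.

We claim that $\alpha_j\sim\beta_j$ for $j\leq4$ implies $f(\bar\alpha)\sim f(\bar\beta)$, provided that neither side is evaluated by (F1) with first argument $\zeta$. If $\alpha_1$ is not old, then neither is $\beta_1$. In this case the two values are quadruples with first components $\alpha_1$ and $\beta_1$, and (ii) applies.

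Suppose that $\alpha_1=\beta_1$ is old. A special tuple with an old first component consists of old trees, and $c_{n',i'}$ is old for $n'<n$. So the rules ask only about equality with old trees, stems beginning with an old atom, codes over an old tree, and keys. By the previous paragraph, the same rule applies on both sides. The values are then related by (i), by (iii), or, in case (F3c), by induction on the size of $\alpha_4$. This proves the claim.

Induction on $u$ now gives $u(\zeta)\sim u^*(\bar\eta_{n,i})$: for a decoder both sides are the same old tree, for $u=x$ or $u=\kappa$ we use (ii), and otherwise we use the claim. As $z(\zeta)=c_{n,i}$ is old, $z^*(\bar\eta_{n,i})=c_{n,i}$. Since $z^*$ does not depend on $i$, it agrees with $\tau_n$.
\end{proof}

\bigskip\subsection*{Part 2: Factorizations within $\N$}

The goal of this part is the following lemma.

\begin{lem}\label{lem.factor}
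Let $g,v_1,\ldots,v_d\in\N$ satisfy $g(v_1,\ldots,v_d)=f_\eps$. Then $g$ is a projection or $g\in\M$.
\end{lem}

We postpone its proof and first record the form in which it will be used.

\begin{cor}\label{cor.factor}
If $g\in\N\setminus\M$ is not a projection and $h_1,\ldots,h_d\in\N$, then $g(h_1,\ldots,h_d)\notin\M$. In particular, $\N\setminus\M$ is a clone.
\end{cor}
\begin{proof}
Otherwise a substitution of variables would turn the composite into $f_+$ or $f_-$, contrary to Lemma~\ref{lem.factor}.
\end{proof}

We need three preliminary lemmas on polynomials.

\begin{lem}\label{lem.blind}
Let $\bar\alpha$ be a tuple of trees, none of which is an element of $Z$.
\begin{enumerate}
\item If $u$ is a polynomial other than a variable or $\kappa$, then $u(\bar\alpha)$ is a quadruple or lies in $\Delta$, and $u(\bar\alpha)=u(r\bar\alpha)$.
\item If $g\in\N$ is not a projection and $\bar\alpha$ lies in $X$, then $g(\bar\alpha)\notin P\cup Z$ and $g(\bar\alpha)=g(r\bar\alpha)$.
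\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows by induction from Fact~\ref{fact.basic}, since (F1) is never used. For (2), take a polynomial which agrees with $g$ at $\bar\alpha$, at $r\bar\alpha$, and at finitely many tuples witnessing that $g$ is not a projection.
\end{proof}

The next lemma says that a gate which shows up at one tuple of distinct atoms is present everywhere.

\begin{lem}\label{lem.normal}
Let $\bar o$ assign pairwise distinct atoms from $P\cup\{o_1,o_2,\ldots\}$ to the variables, and let $\xi$ be the value of the variable $x$. Let $t=f(x,t_2,t_3,t_4)$ be a polynomial such that $t_4(\bar o)$ is a code over $\xi$. Then
$$t\equiv H_m(x,t_2,t_3,s,\bar z),$$
where $s,z_1,\ldots,z_m$ are subterms of $t_4$, $m$ is the index of the innermost code of $t_4(\bar o)$, and $r(s(\bar o))$ is its core.
\end{lem}
\begin{proof}
We prove the lemma together with the following statements, by induction on the length of $t$.
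\begin{itemize}
\item[(L)] If $t(\bar o)$ is a list over $\xi$ of length $m$, then $t\equiv L_m(x,\bar z)$ for some subterms $z_j$ of $t$.
\item[(C)] If $t(\bar o)$ is a code over $\xi$ of index $m$, then $t\equiv C_m(x,\bar z,s)$ for some proper subterms $s,z_j$ of $t$.
\end{itemize}
By Lemma~\ref{lem.blind}, $x$ is the only polynomial with value $\xi$ at $\bar o$.

For the lemma itself, apply (C) to $t_4$, then to the resulting $s$, and so on. This gives
$$t_4\equiv C_{m_1}(x,\bar z_1,C_{m_2}(x,\bar z_2,\ldots C_m(x,\bar z,s)\ldots)),$$
where $s(\bar o)$ is not a code over $\xi$. The last component of a special tuple is never a code over its first. So by Lemma~\ref{lem.gate}, all layers except the innermost can be deleted without changing the function induced by $t$.

Statement (L) is clear for length $0$. In the remaining cases of (L) and (C), $t(\bar o)$ is a quadruple with first component $\xi$, so $t=f(x,t_2,t_3,t_4)$. By what we have just proved, $t$ is equivalent to $f(x,t_2,t_3,s)$ or to some $H_{m'}(x,t_2,t_3,s,\bar z')$, where $s$ is a proper subterm and $s(\bar o)$ is not a code over $\xi$. As $t(\bar o)\notin\Delta$, it follows that
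$$t(\bar o)=\tr{\xi,\ r(t_2(\bar o)),\ r(t_3(\bar o)),\ r(s(\bar o))}.$$
Hence $t_2=x$ in case (L), and $s=x$ in case (C). Either way $(x,t_2,t_3,s)$ never evaluates to a special tuple, so $t\equiv f(x,t_2,t_3,s)$. Now apply (L) to $s$ in the first case, and to $t_2$ in the second.
\end{proof}

\begin{cor}\label{cor.distinct}
$f_-\notin\gen{f_+}$.
\end{cor}
\begin{proof}
Suppose a polynomial $t$ without $\kappa$ defines $f_-$. Since $t(\bar p)=a_-$, Fact~\ref{fact.basic} and Lemma~\ref{lem.blind} show that $t=f(x_1,x_2,x_3,t_4)$, where $t_4(\bar p)$ is a code over $p_1$ with core $p_4$. By Lemma~\ref{lem.normal}, $t\equiv H_m(\bar x,\bar z(\bar x))$, where the $z_j$ do not involve $\kappa$. No $z_j(\bar p)$ is a key, so $m$ is a test index. This contradicts Lemma~\ref{lem.sound}.
\end{proof}

Let $\bar o=(o_1,\ldots,o_d)$ and $\bar q\in O_0^d$. The trees with atoms among $o_1,\ldots,o_d,\kappa$ are closed under $f$. For such a tree $\alpha$, let $\alpha[\bar q]$ be the value obtained by reading each quadruple as an application of $f$ and each $o_j$ as $q_j$.

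\begin{lem}\label{lem.special}
For every polynomial $u$ in $d$ variables, $r(u(\bar q))=r(u(\bar o)[\bar q])$.
\end{lem}
\begin{proof}
All trees involved lie in $O_0$, where $f$ is invariant under applying $r$ to its arguments. By induction on $u$, it therefore suffices to prove
$$r\bigl(f(\bar\alpha)[\bar q]\bigr)=r\bigl(f(\alpha_1[\bar q],\ldots,\alpha_4[\bar q])\bigr)$$
for trees $\alpha_j$ as above. This is trivial if (F4) applies to $\bar\alpha$. Otherwise (F3c) applies. Then $\alpha_4$ is a code with entries $\bar z$ and payload $\sigma$, and $\alpha_4[\bar q]=C_m(\alpha_1[\bar q],\bar z[\bar q],\sigma[\bar q])$. By Lemma~\ref{lem.gate}, replacing $\alpha_4$ with $\sigma$ changes neither side. Induction on the size of $\alpha_4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.factor}]
Assume that $g$ is not a projection. Put $\bar o=(o_1,\ldots,o_d)$ and $\bar q=(v_1(\bar p),\ldots,v_d(\bar p))$. Then $g(\bar q)=a_\eps$. No key occurs inside the $q_j$, because they lie in $X$ and are values of polynomials at $\bar p$.

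Call a polynomial $t(y_1,\ldots,y_d)$ \emph{admissible} iff it is not a variable and agrees with $g$ at $\bar o$ and $\bar q$. On any finite set, $g$ agrees with an admissible polynomial.

Let $t$ be admissible. Since $t(\bar q)\in\Delta$, we have $t=f(t_1,\ldots,t_4)$ with $t_j(\bar q)=p_j$ for $j\leq3$. By Lemma~\ref{lem.blind}, $t_1,t_2,t_3$ are distinct variables. By Lemma~\ref{lem.normal}, we may take $t$ to have one of the forms
\begin{equation}\label{eq.forms}
f(t_1,t_2,t_3,s)\qquad\text{or}\qquad H_{m}(t_1,t_2,t_3,s,\bar z),
\end{equation}
where $\sigma:=s(\bar o)$ is not a code over $t_1(\bar o)$. In both cases
$$g(\bar o)=\tr{t_1(\bar o),t_2(\bar o),t_3(\bar o),\sigma}.$$
So $t_1,t_2,t_3$ and $\sigma$ do not depend on $t$, and $\kappa$ does not occur in $\sigma$. After renumbering, $t_j=y_j$ for $j\leq3$. By Lemma~\ref{lem.special}, $r(s(\bar q))=r(\sigma[\bar q])$, and no key occurs inside $\sigma[\bar q]$.

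Given finitely many numbers $n$, we can choose polynomials $V_j$ which agree with $v_j$ at $\bar p$ and at the tuples $\bar b_{n,i}$. We can then choose $t$ to agree with $g$ at the images of these tuples under $(v_1,\ldots,v_d)$. The polynomial $T=t(V_1,\ldots,V_d)$ then satisfies
\begin{equation}\label{eq.agree}
T(\bar b_{n,i})=f(\bar b_{n,i})\quad\text{for the given $n$ and all }i<k_n.
\end{equation}
Note that $V_j=x_j$ whenever $q_j=p_j$, by Lemma~\ref{lem.blind}.

\smallskip
\emph{Case 1: $\sigma[\bar q]\neq p_4$.} Then $a_\eps=t(\bar q)=f(p_1,p_2,p_3,\sigma[\bar q])$. Hence $\sigma[\bar q]$ is a code over $p_1$ with core $p_4$, and $s(\bar q)=\sigma[\bar q]$. Let $m^*$ be the index of its innermost code. None of the entries of that code is a key and $a_\eps\neq a_0$, so $m^*$ is a test index for some $n$.

This $n$ does not depend on $t$, so we can arrange \eqref{eq.agree} for it. We have $T=f(x_1,x_2,x_3,T_4)$, where $T_4(\bar p)$ is either $\sigma[\bar q]$ or a code over $p_1$ with this payload. Lemma~\ref{lem.normal}, applied at $\bar p$, gives $T\equiv H_{m^*}(\bar x,\bar z'(\bar x))$ for some polynomials $\bar z'$. This contradicts Lemma~\ref{lem.sound}.

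\smallskip
\emph{Case 2: $\sigma[\bar q]=p_4$.} Then $\sigma$ is one of the atoms $o_j$, and $s$ is the corresponding variable. We may assume $s=y_4$. Suppose that $g\notin\M$. For each sign $\delta$, fix a tuple $\bar w^\delta$ at which $g$ differs from $f_\delta(y_1,\ldots,y_4)$, and consider only those $t$ which agree with $g$ at $\bar w^+$ and $\bar w^-$. This excludes the first form in \eqref{eq.forms}, so $t=H_m(y_1,\ldots,y_4,\bar z)$.

If $m$ were a key index, then some $z_j(\bar q)$ would be a key, because $t(\bar q)\neq a_0$. By Lemma~\ref{lem.blind}, this $z_j$ would be the constant $\kappa$. Then $t$ would equal $f_{\sgn m}(y_1,\ldots,y_4)$ throughout $X$, which is false.

So $m$ is a test index for some $n$. By Lemma~\ref{lem.gate}, the first four components of $\bar w^{\sgn m}$ must form one of the tuples $\bar b_{n,i}$. Thus there are at most two possibilities for $n$, determined by $\bar w^+$ and $\bar w^-$, and we can arrange \eqref{eq.agree} for both. Since $T=H_m(\bar x,\bar z(V_1,\ldots,V_d))$, this again contradicts Lemma~\ref{lem.sound}.
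\end{proof}

\bigskip\subsection*{Part 3: Exchanging $f_+$ and $f_-$}

A member $f_\eps(x_{i_1},\ldots,x_{i_4})$ of $\M$ determines its indices, by its value at $(o_1,o_2,\ldots)$, and also its sign. Hence there is an involution $\theta$ of $\O$ which changes the sign of each member of $\M$ and fixes all other operations.

\begin{lem}\label{lem.swap}
If $\C$ is a clone, then so is $\theta[\C]$.
\end{lem}
\begin{proof}
If $\C$ contains both or neither of $f_+,f_-$, then $\theta[\C]=\C$. So assume that $f_\eps\in\C$ and $f_\delta\notin\C$, where $\delta$ is the opposite sign. By Lemma~\ref{lem.trigger}, $\C\subseteq\N$. The set
$$\D:=\theta[\C]=(\C\setminus\M)\cup\M_\delta$$
is contained in $\N$ and includes the projections. We check that it is closed under composition.

Fix an arity $k$ and a key index $m\geq k$ of sign $\delta$. Write $\bar x=(x_1,\ldots,x_k)$, and let $\tilde x$ be $\bar x$ padded to length $m$ by repeating $x_k$. The gate $H_m$ lies in $\C$. It is not a projection, and it is not in $\M$: its value at $(o_1,o_2,\ldots)$ leaves only $f_\pm(x_1,\ldots,x_4)$ as candidates, and $H_m(\bar p,p_1,\ldots,p_1)=a_0$.

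To each $k$-ary $h\in\D$ we assign an operation $h^\sharp\in\C$. If $h\notin\M$, put $h^\sharp=h$. If $h=f_\delta(x_{i_1},\ldots,x_{i_4})$, put $h^\sharp=H_m(x_{i_1},\ldots,x_{i_4},\tilde x)$. By Lemmas~\ref{lem.gate} and~\ref{lem.blind}:
\begin{itemize}
\item if some $x_j\in Z$, then $h^\sharp(\bar x)=h(\bar x)$;
\item otherwise $r(h^\sharp(\bar x))=r(h(\bar x))$, and neither value lies in $Z$.
\end{itemize}

Now let $g,h_1,\ldots,h_d\in\D$, with the $h_j$ of arity $k$. There is nothing to prove if $g$ is a projection. If $g\in\C\setminus\M$ is not a projection, then these two properties and Lemma~\ref{lem.blind} give
$$g(h_1,\ldots,h_d)=g(h_1^\sharp,\ldots,h_d^\sharp).$$
The right-hand side lies in $\C$, and not in $\M$ by Corollary~\ref{cor.factor}.

It remains to treat $g\in\M_\delta$, that is, composites $f_\delta(h_1,\ldots,h_4)$. If the $h_j$ are distinct projections, then the composite lies in $\M_\delta$. If they are not, we claim that
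$$f_\delta(h_1,\ldots,h_4)=H_m(h_1^\sharp,\ldots,h_4^\sharp,\tilde x).$$
At a tuple $\bar x$ with a component in $Z$, this follows from Lemma~\ref{lem.gate}. At any other tuple, Lemma~\ref{lem.blind} shows that $(h_1(\bar x),\ldots,h_4(\bar x))\neq\bar p$, and hence the same holds for the $h_j^\sharp$. Both sides are then values of $f$, and they agree by Fact~\ref{fact.basic}. Once more, the right-hand side lies in $\C\setminus\M$ by Corollary~\ref{cor.factor}.
\end{proof}

Being an involution, $\theta$ therefore induces an automorphism of $\Cl(X)$. This automorphism exchanges $\gen{f_+}$ and $\gen{f_-}$, since the image of each contains the other. The two clones are distinct by Corollary~\ref{cor.distinct}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
(1) Suppose that $\gamma$ conjugates $\gen{f_+}$ onto $\gen{f_-}$. Then $f_+^\gamma$ generates $\gen{f_-}$, so it lies in $\M$ by Corollary~\ref{cor.factor}, and hence in $\M_-$. That is, $f_+^\gamma$ is $f_-$ with its variables permuted. This permutation is trivial, because the argument positions of both operations are distinguished by the following properties, which are invariant under conjugation.
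\begin{itemize}
\item The fourth position is the only one in which the operation fails to be finite-to-one however the other arguments are fixed. Indeed, all codes over $r(\alpha_1)$ with payload $o_1$ give the same value. For the other positions, fix the remaining arguments to be $o_1,o_2,o_3$.
\item Among the first three positions, $\{1,2\}$ is the only pair in which arguments can be fixed so that the operation becomes constant. The pairs $(\alpha_1,\alpha_2)$ which do this are those to which (F1) applies. In them $\alpha_2$ determines $\alpha_1$, but not conversely.
\end{itemize}
So the algebras $(X,f_+)$ and $(X,f_-)$ are isomorphic. The term $H_4$ defines the same operation in both. In $(X,f_-)$ there is a tuple $\bar\alpha$, namely $\bar p$, such that $H_4(\bar\alpha,\bar z)\neq f_-(\bar\alpha)$ for all $\bar z$. In $(X,f_+)$ there is no such tuple, as one sees by taking $z_1\in Z$. This is a contradiction.

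(2) An automorphism of $\Cl(X)$ is determined by its action on the $2^{\aleph_0}$ compact elements. So there are at most $2^{2^{\aleph_0}}$ automorphisms.

Every $h\in\M$ satisfies $h(x,\ldots,x)=e(x)$, and $e[X]$ is infinite and co-infinite. Choose a set $\Gamma$ of $2^{\aleph_0}$ permutations of $X$ for which the sets $\gamma[e[X]]$ are distinct. The conjugates $\M^\gamma$, $\gamma\in\Gamma$, are then pairwise disjoint. For $S\subseteq\Gamma$, let $\theta_S$ act on $\M^\gamma$ as the conjugate of $\theta$ by $\gamma$ whenever $\gamma\in S$, and as the identity elsewhere.

For finite $S$, Lemma~\ref{lem.swap} shows that $\theta_S$ maps clones to clones. The same follows for arbitrary $S$: an instance of closure under composition involves only finitely many operations, and on these $\theta_S$ agrees with some $\theta_{S'}$ with $S'$ finite. The image $\theta_S[\gen{f_+^\gamma}]$ contains $f_-^\gamma$ iff $\gamma\in S$. Hence the $\theta_S$ induce pairwise distinct automorphisms of $\Cl(X)$, which form an elementary abelian $2$-group of cardinality $2^{2^{\aleph_0}}$.

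If $m$ is a test index for $n$, then $H_m(\bar x,x_1,\ldots,x_1)$ agrees with $f_{\sgn m}$ outside the tuples $\bar b_{n,i}$. Any finite set avoids these tuples for large $n$. So a locally closed clone which contains one of $f_+,f_-$ contains both, and likewise for their conjugates. Consequently every $\theta_S$ fixes all locally closed clones. These include the clones generated by a constant operation, and the only inner automorphism fixing all of those is the identity.
\end{proof}

\end{document}
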